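\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\asc}{{\rm asc}}
\newcommand{\col}{{\rm col}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tle}{\trianglelefteq}

\begin{document}

\begin{center}
{\large \bf Real-rootedness of binomial $\bs$-Eulerian polynomials\\
via window sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Haglund and Zhang extended the binomial Eulerian polynomials to $\bs$-inversion
sequences and showed that the resulting polynomials are real-rooted and have an
interlacing refinement. We give a short and self-contained proof of their
theorem. The refined polynomials are arranged in infinite sequences, each
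obtained from the previous one by summing over a sliding window, and such sums
preserve the coordinatewise order on zeros. The only fact about interlacing that
is needed concerns the sum of two polynomials, and it follows from the
intermediate value theorem. As applications, we recover their results on
interlacing-preserving matrices, colored permutations, and edgewise subdivisions.

\medskip
\noindent\textbf{AMS Classification 2020:} 05A15, 26C10.

\section{Introduction}

This paper is concerned with a simple explanation for the real-rootedness of
binomial Eulerian polynomials and their generalizations. Let $A_n(z)$ be the
Eulerian polynomial, which enumerates the permutations of $\{1,\ldots,n\}$ by
descents. The \emph{binomial Eulerian polynomial}
\[
\widetilde{A}_n(z):=1+z\sum_{m=1}^n\binom{n}{m}A_m(z)
\]
arose in the work of Postnikov, Reiner, and Williams~\cite{PRW} and owes its name
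to Shareshian and Wachs~\cite{SW}. Ma, Ma, and Yeh~\cite{MMY} conjectured that it
is real-rooted. Haglund and Zhang~\cite{HZ} settled the conjecture in the setting
of $\bs$-inversion sequences, where Savage and Visontai~\cite{SV} had treated the
Eulerian polynomials and Gustafsson and Solus~\cite{GS} the derangement
polynomials.

Fix a sequence $\bs=(s_1,\ldots,s_n)$ of positive integers and put
$s_0=s_{n+1}=1$. For $0\le m\le n+1$, let $\mathcal{J}_m$ be the set of integer
sequences $\be=(e_0,\ldots,e_m)$ with $0\le e_i<s_i$ for all $i$. An index $i$
with $0\le i<m$ is an \emph{ascent} of $\be$ if $e_i/s_i<e_{i+1}/s_{i+1}$ and a
\emph{collision} if $e_i/s_i=e_{i+1}/s_{i+1}$. Write $\asc(\be)$ and $\col(\be)$
for the numbers of ascents and collisions. For $0\le k<s_m$, define
\[
p_{m,k}(z):=\sum_{\be\in\mathcal{J}_m,\ e_m=k}(1+z)^{\col(\be)}z^{\asc(\be)}.
\]
For $1\le m\le n$ these are the polynomials $p^{\bs}_{m,k}(z)$ of~\cite{HZ}. At
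the two ends we have $p_{0,0}(z)=1$ and
\[
p_{n+1,0}(z)=\widetilde{E}^{\bs}_n(z),
\]
the generalized binomial Eulerian polynomial of~\cite{HZ}.

Let $f$ and $g$ be real-rooted polynomials with positive leading coefficients,
with zeros $v_1\ge v_2\ge\cdots$ and $u_1\ge u_2\ge\cdots$, respectively. We say
that $f$ \emph{interlaces} $g$, and write $f\ll g$, if $\deg g-\deg f\in\{0,1\}$
and
\[
u_1\ge v_1\ge u_2\ge v_2\ge\cdots.
\]
A sequence $(f_i)$ is \emph{interlacing} if $f_i\ll f_j$ whenever $i<j$. Our aim
is a new proof of the following result.

\begin{thm}[{Haglund and Zhang \cite[Theorem 1.1]{HZ}}]\label{thm:main}
For every sequence $\bs=(s_1,\ldots,s_n)$ of positive integers and every
$1\le m\le n$, the sequence $(p_{m,k}(z))_{k=0}^{s_m-1}$ is interlacing.
Moreover, $\widetilde{E}^{\bs}_n(z)$ has only real roots.
\end{thm}

The proof in~\cite{HZ} rests on Br\"and\'en's characterization of the matrices
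that preserve interlacing~\cite[Theorem 8.5]{B15}. It quotes earlier work for the
$2\times2$ submatrices with entries $1$ and $z$, and then examines nine further
matrices in which $1+z$ occurs. Br\"and\'en and Jochemko~\cite{BJ} used the same
criterion for a one-parameter extension of $\widetilde{A}_n(z)$. Hoster and
Stump~\cite{HS} obtained the real-rootedness of $\widetilde{A}_n(z)$ from their
work on Chow polynomials, again relying on consequences of that criterion. These
later proofs do not treat arbitrary~$\bs$.

Our proof needs neither the criterion nor any matrices, and it quotes no result
on interlacing. It has two steps. First, after setting $p_{m,k+s_m}=z\,p_{m,k}$,
the recurrence becomes a plain sum of consecutive terms, and collisions are no
longer a separate case. Second, we replace interlacing, which is not transitive,
by the coordinatewise order on zeros, which is.

Several of the ingredients are known. Lemma~\ref{lem:sum} is classical;
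see~\cite{Fisk,Wagner}. Comparing zeros coordinatewise is the idea behind the
fact that a sequence is interlacing once its consecutive pairs and its extreme
pair interlace~\cite[Lemma 2.3]{B06}. Moving the first member of an interlacing
sequence to the end and multiplying it by $z$ is a standard device, used for
example in~\cite{Zhang}, and a similar periodic extension underlies the
interlacing matrices of Athanasiadis and Wagner~\cite{AW}. The closest relatives
of our Theorem~\ref{thm:window} are the recursion of Savage and
Visontai~\cite{SV} and the results on partial sums and sums of a fixed length
listed in~\cite[Lemma 2.3]{HS}, where they are derived from Br\"and\'en's
criterion; see also~\cite[Lemma 4.10]{BV}. What we add is the observation that
the recurrence of~\cite{HZ} is a window sum, together with a direct induction
that handles windows of varying length.

Section~\ref{sec:interlacing} contains the entire proof of
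Theorem~\ref{thm:main}. In Section~\ref{sec:applications} we indicate how other
results of~\cite{HZ} follow from the same argument.

\section{Interlacing}\label{sec:interlacing}

We begin with the recurrence. For each $0\le m\le n+1$, extend the definition of
$p_{m,k}$ to all integers $k\ge0$ by
\[
p_{m,k+s_m}=z\,p_{m,k}.
\]
In particular, $p_{0,k}=z^k$.

\begin{lem}\label{lem:rec}
Let $1\le m\le n+1$ and $k\ge0$. With $q=s_{m-1}$ and $x=kq/s_m$, we have
\begin{equation}\label{eq:rec}
p_{m,k}=\sum_{x\le j\le x+q}p_{m-1,j}.
\end{equation}
\end{lem}

\begin{proof}
Increasing $k$ by $s_m$ increases $x$ by $q$ and multiplies both sides by $z$.
So we may assume that $k<s_m$, that is, $0\le x<q$. If $e_{m-1}=j$ and $e_m=k$,
then the index $m-1$ contributes the factor $z$, $1+z$, or $1$ according as
$j<x$, $j=x$, or $j>x$. Hence
\[
p_{m,k}=\sum_{x\le j<q}p_{m-1,j}+\sum_{0\le j\le x}z\,p_{m-1,j},
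\]
and this is~\eqref{eq:rec} because $z\,p_{m-1,j}=p_{m-1,j+q}$.
\end{proof}

Let $\cP$ be the set of nonzero real-rooted polynomials with nonnegative
coefficients, including the positive constants. For $f\in\cP$, list the zeros
with multiplicity as $0\ge\rho_1(f)\ge\rho_2(f)\ge\cdots$, and put
$\rho_i(f)=-\infty$ for $i>\deg f$. For $f,g\in\cP$, write
\[
f\tle g\quad\text{if}\quad\rho_i(f)\le\rho_i(g)\ \text{ for all } i\ge1.
\]
This relation is reflexive and transitive. Since $\rho_1(zf)=0$ and
$\rho_{i+1}(zf)=\rho_i(f)$, it is preserved under multiplication by $z$, and the
definition of interlacing reads
\begin{equation}\label{eq:order}
f\ll g\quad\Longleftrightarrow\quad f\tle g\tle zf.
\end{equation}

We include the usual proof of the one fact about interlacing that we use.

\begin{lem}\label{lem:sum}
If $f,g\in\cP$ and $f\ll g$, then $f+g\in\cP$ and $f\tle f+g\tle g$.
\end{lem}

\begin{proof}
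Put $d=\deg g=\deg(f+g)$, $u_i=\rho_i(g)$, and $v_i=\rho_i(f)$. Suppose first
that $u_1>v_1>\cdots>u_d>v_d$, where $v_d$ may be $-\infty$. Then $f+g$ has sign
$(-1)^{i-1}$ at $u_i$ and sign $(-1)^i$ at $v_i$ (or near $v_i$, if
$v_i=-\infty$). So it vanishes in each of the intervals $(v_i,u_i)$,
$1\le i\le d$, which accounts for all of its zeros. In general, keep the leading
coefficients, move $u_i$ to $u_i-(2i-1)\varepsilon$ and $v_i$ to
$v_i-2i\varepsilon$, and let $\varepsilon\to0^+$. The degree of the sum remains
$d$, so its zeros vary continuously.
\end{proof}

The next result says that sliding a window to the right moves the zeros of its
sum to the right.

\begin{thm}\label{thm:window}
Let $q\ge1$, and let $f_0\tle f_1\tle f_2\tle\cdots$ be polynomials in $\cP$
with $f_{j+q}=zf_j$ for all $j\ge 0$. Call an integer interval $[a,b]$ a
\emph{window} if $0\le a\le b\le a+q$, and put $F_{a,b}=f_a+\cdots+f_b$. Then
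$F_{a,b}\in\cP$ for every window, and
\[
F_{a,b}\tle F_{c,d}
\]
for all windows $[a,b]$ and $[c,d]$ with $a\le c$ and $b\le d$.
\end{thm}

\begin{proof}
We show by induction on $b-a$ that $F_{a,b}\in\cP$ and $f_a\tle F_{a,b}\tle f_b$.
This is trivial for $a=b$. Otherwise take any $t$ with $a\le t<b$. By the
induction hypothesis,
\[
f_a\tle F_{a,t}\tle f_t\tle f_{t+1}\tle F_{t+1,b}\tle f_b
\tle f_{a+q}=zf_a\tle zF_{a,t}.
\]
Thus $F_{a,t}\ll F_{t+1,b}$ by~\eqref{eq:order}. Lemma~\ref{lem:sum} gives
$F_{a,b}\in\cP$ and
\begin{equation}\label{eq:split}
F_{a,t}\tle F_{a,b}\tle F_{t+1,b}\qquad(a\le t<b).
\end{equation}
Together with the preceding chain, this completes the induction.

Now let $a\le c$ and $b\le d$. If $b<c$, then
$F_{a,b}\tle f_b\tle f_c\tle F_{c,d}$. If $c\le b$, then
$F_{a,b}\tle F_{c,b}\tle F_{c,d}$, each step being an equality or an instance
of~\eqref{eq:split}.
\end{proof}

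The bound $b\le a+q$ cannot be relaxed: for $q=1$ and $f_j=z^j$, the sum
$f_0+f_1+f_2=1+z+z^2$ is not real-rooted.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that, for $0\le m\le n+1$, all the $p_{m,k}$ lie in $\cP$ and
\[
p_{m,0}\tle p_{m,1}\tle p_{m,2}\tle\cdots.
\]
For $m=0$ this says $1\tle z\tle z^2\tle\cdots$. For $m\ge1$,
Lemma~\ref{lem:rec} expresses $p_{m,k}$ as the sum of the $p_{m-1,j}$ over
$[\lceil x\rceil,\lfloor x\rfloor+q]$, where $q=s_{m-1}$ and $x=kq/s_m$. This
interval is a window, and both of its ends increase weakly with $k$. So the claim
follows by induction from Theorem~\ref{thm:window}.

For $0\le j<k<s_m$ we now have
\[
p_{m,j}\tle p_{m,k}\tle p_{m,j+s_m}=z\,p_{m,j},
\]
which means $p_{m,j}\ll p_{m,k}$ by~\eqref{eq:order}. Finally,
$\widetilde{E}^{\bs}_n=p_{n+1,0}$ lies in $\cP$ and hence is real-rooted.
\end{proof}

\section{Applications}\label{sec:applications}

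The results in this section are due to Haglund and Zhang~\cite{HZ}, and none of
them was used above. We show how each arises from window sums.

\subsection{Interlacing-preserving matrices}

The following is \cite[Theorem 2.4]{HZ}, with the indices shifted. Its condition
on ties just says that the right ends of the windows do not move backwards.

\begin{cor}
Let $(f_0,\ldots,f_{q-1})$ be an interlacing sequence in $\cP$. Let
$0\le t_1\le\cdots\le t_p<q$ be integers, and let
$\delta_1,\ldots,\delta_p\in\{0,1\}$ satisfy $\delta_i\le\delta_k$ whenever
$i<k$ and $t_i=t_k$. Then the polynomials
\[
g_i=z\sum_{j<t_i}f_j+(1+\delta_iz)f_{t_i}+\sum_{j>t_i}f_j,\qquad 1\le i\le p,
\]
form an interlacing sequence.
\end{cor}

\begin{proof}
By~\eqref{eq:order} we have $f_0\tle\cdots\tle f_{q-1}\tle zf_0$, so
Theorem~\ref{thm:window} applies to the extension $f_{j+q}=zf_j$. Put
$b_i=t_i+\delta_i+q-1$. Then $g_i=F_{t_i,b_i}$ and $zg_i=F_{t_i+q,\,b_i+q}$. For
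$i<k$ we have $t_i\le t_k\le t_i+q$ and $b_i\le b_k\le b_i+q$. Hence
$g_i\tle g_k\tle zg_i$, that is, $g_i\ll g_k$.
\end{proof}

\subsection{Binomial Eulerian polynomials}

Two enumerative identities from \cite[Section 3]{HZ} connect
Theorem~\ref{thm:main} with permutations. The first is
$\widetilde{A}_n=\widetilde{E}^{(2,3,\ldots,n)}_{n-1}$, which gives the
real-rootedness of $\widetilde{A}_n$. The second concerns the symmetric
decomposition $\widetilde{A}_{n,r}=\widetilde{A}^+_{n,r}+\widetilde{A}^-_{n,r}$
of the $r$-colored analogue introduced by Athanasiadis~\cite{Ath}. It states
that, for $\bs=(rn,\ldots,2r,r)$,
\[
\widetilde{A}^+_{n,r}=p_{n,0}\qquad\text{and}\qquad
\widetilde{A}^-_{n,r}=p_{n,1}+\cdots+p_{n,r-1}.
\]

\begin{cor}
For $n\ge1$ and $r\ge2$, we have $\widetilde{A}^+_{n,r}\ll\widetilde{A}^-_{n,r}$,
and $\widetilde{A}_{n,r}$ has only real roots.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:window} with $f_j=p_{n,j}$ and $q=r$. The windows $[0,0]$,
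$[1,r-1]$, and $[r,r]$ give
$\widetilde{A}^+_{n,r}\tle\widetilde{A}^-_{n,r}\tle z\widetilde{A}^+_{n,r}$, and
the window $[0,r-1]$ gives $\widetilde{A}_{n,r}\in\cP$.
\end{proof}

\subsection{The edgewise subdivision}

For $r\ge1$, put ${\rm E}_r\left(\sum_ic_iz^i\right)=\sum_ic_{ri}z^i$ and
$u=1+z+\cdots+z^r$. In \cite[Section 3.3]{HZ}, the polynomial ${\rm E}_r(u^n)$ is
identified as the $h$-polynomial of a sphere built from the $r$-fold edgewise
subdivision of the simplex on $n$ vertices.

\begin{cor}
For $n,r\ge1$, the polynomial ${\rm E}_r(u^n)$ has only real roots.
\end{cor}

\begin{proof}
Take $\bs=(r,\ldots,r)$. We claim that $p_{m,k}={\rm E}_r(z^ku^m)$ for
$1\le m\le n$ and $k\ge0$. For $m=1$, both sides equal $1+z$ if $k=0$, equal $z$
if $0<k<r$, and are multiplied by $z$ when $k$ increases by $r$. For $m\ge2$,
Lemma~\ref{lem:rec} reads $p_{m,k}=p_{m-1,k}+\cdots+p_{m-1,k+r}$, and the right
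side of the claim obeys the same recurrence by linearity. Hence
${\rm E}_r(u^n)=p_{n,0}\in\cP$.
\end{proof}

\end{document}
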